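\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\gee}{\mathcal{G}}
\newcommand{\ginv}{\mathcal{G}_{\rm inv}}
\newcommand{\minv}{\mathcal{M}_{\rm inv}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\zed}{\mathbb{Z}^d}
\newcommand{\la}{\Lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\ent}{ent}

\begin{document}

\title{Variational principle without almost quasilocality\\
for monotone specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Keywords}: non-Gibbsian measures, relative entropy, monotonicity,
large deviations.

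{\bf AMS classification}: 60G60 (primary), 60F10, 82B20 (secondary).

\begin{abstract}
Fern\'andez, Le Ny and Redig showed that, for a specification that is
quasilocal in one direction, zero relative entropy density implies
consistency exactly when a certain error term vanishes. We prove that
the error term always vanishes if the specification is monotone and the
reference measure is its plus measure. If the specification is also
non-null, we show that the relative entropy density with respect to the
plus measure always exists, is conjugate to the pressure, and is the
rate function of a large-deviation principle. Its zeros are exactly the
consistent measures that give the correct exponential cost to a large
cube of minus spins. An example shows that this last condition cannot
be omitted and that the reference measure cannot be arbitrary. For
entropies computed with plus boundary conditions, the consistency
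theorem extends to a class containing both the monotone and the
quasilocal non-null specifications.
\end{abstract}

\section{Introduction}

For Gibbs measures, ``zero relative entropy density'' (ZRE) and
``consistency with the same specification'' (CSS) are equivalent
\cite{HOG}. Renormalized and projected Gibbs measures often have
discontinuous conditional probabilities \cite{VEFS,Sch}, and part of
Dobrushin's restoration program asks how much of this equivalence
survives. Many of these measures are the plus measures of monotone
specifications that are quasilocal in the plus direction \cite{FP}.

Fern\'andez, Le Ny and Redig \cite{FLR} (see also \cite{FLR2}) found a
necessary and sufficient condition for ``ZRE $\Rightarrow$ CSS'' under
directional quasilocality. They verified it for the minus measure of a
monotone specification, for measures carried by continuity points of
such a specification, and under an assumption on continuity rates.
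K\"ulske, Le Ny and Redig \cite{KLR} treated measures carried by the
continuity points of a general specification. Under a related support
condition they obtained the existence of the relative entropy density.
They also showed that ``ZRE $\Rightarrow$ CSS'' fails for joint measures
of the random-field Ising model. Van Enter and Verbitskiy \cite{EV}
relaxed continuity to almost sure convergence of finite-volume
conditional probabilities to the specification. Each of these results
needs some regularity on the support of the unknown measure, or a
quantitative estimate for the model. The duality between relative
entropy and pressure is known for asymptotically decoupled measures
\cite{P}. For FKG measures, Lebowitz and Schonmann \cite{LS} studied the
pressure and the large deviations of the magnetization.

We show that plus measures of monotone specifications need none of these
assumptions. The implication ``ZRE $\Rightarrow$ CSS'' holds for all of
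them (Theorem \ref{t.main}). In the non-null case they also satisfy the
specification-independent variational principle (Theorem \ref{t.ldp}),
and ZRE is equivalent to CSS together with the equality of two numbers
(Theorem \ref{t.zero}). Theorem \ref{t.one} replaces monotonicity by a
one-sided form of quasilocality, and Corollary \ref{c.other} allows
further reference measures. Proposition \ref{p.ex} shows that, without
our restrictions, both implications can fail within the monotone class.

The proofs do not estimate the set of discontinuities. For consistency,
directional quasilocality gives one half of the DLR equations, and
stochastic domination turns that half into the other. For the
thermodynamic functions, a small random perturbation lets us bound the
interaction between arbitrary configurations by the interaction between
constant ones.

\section{Basic definitions and notation}

\subsection{Specifications and directional quasilocality}

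Let $\Omega_0$ be a finite partially ordered set with a largest element
$+$ and a smallest element $-$, which are distinct. Let
$\Omega=\Omega_0^{\zed}$, with the product topology and order. For
$A\subset\zed$ put $\Omega_A=\Omega_0^A$, and let $\F_A$ be generated by
the spins in $A$. The configuration $\omega_A+$ equals $\omega$ on $A$
and $+$ elsewhere. For finite $A$ we also write $\omega_A$ for the
corresponding cylinder event. Stochastic domination is denoted by
$\preceq$. An \emph{up-set} is a set with increasing indicator function.
The increasing local functions span the local functions.

A \emph{specification} $\gamma$ is a family of proper probability
kernels $\gamma_\la$ from $\F_{\la^c}$ to $\F_{\zed}$, indexed by the
finite sets $\la$, such that $\gamma_{\la'}\gamma_\la=\gamma_{\la'}$ for
$\la\subset\la'$. We regard $\gamma_\la(\cdot|\omega)$ also as a measure
on $\Omega_\la$, and write $\gamma_x$ for $\gamma_{\{x\}}$. A measure
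$\mu$ is \emph{consistent} with $\gamma$, written $\mu\in\gee(\gamma)$,
if $\mu\gamma_\la=\mu$ for all finite $\la$. The translation-invariant
probability measures form the set $\minv$, and
$\ginv(\gamma)=\gee(\gamma)\cap\minv$.

\begin{definition}
A specification $\gamma$ is
\begin{itemize}
\item[(i)] {\bf right continuous}, or quasilocal in the direction $+$,
if $\gamma_\la f(\omega_S+)\to\gamma_\la f(\omega)$ along the net of
finite sets $S$, for all $\omega$, finite $\la$ and local $f$;
\item[(ii)] {\bf monotone} if $\gamma_\la f$ is increasing whenever $f$ is;
\item[(iii)] {\bf non-null} if
$c:=\inf_{x,s,\omega}\gamma_x(s|\omega)>0$.
\end{itemize}
\end{definition}

\emph{Throughout, $\gamma$ is translation invariant and right
continuous.} In the non-null case we put $\kappa=\log(1/c)$. Changing,
adding or removing one spin of a cylinder then changes its
log-probability under any $\mu\in\gee(\gamma)$ by at most $\kappa$.
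Moreover, in this case $\mu\gamma_x=\mu$ for all $x$ implies
$\mu\in\gee(\gamma)$, because single-site resampling in a finite volume
is irreducible.

\subsection{Thermodynamic functions and variational principles}

Let $\la_n=[-n,n]^d\cap\zed$ and $S_nf=\sum_{x\in\la_n}\tau_xf$, where
$\tau_x$ is translation by $x$. Let $H_\la(\mu|\nu)$ be the relative
entropy of the marginals on $\la$. When the limits exist, put
\[
h(\mu|\nu)=\lim_n\frac{H_{\la_n}(\mu|\nu)}{|\la_n|},\qquad
P(f|\nu)=\lim_n\frac{\log\nu(e^{S_nf})}{|\la_n|}.
\]
The lower limit corresponding to $h$ is denoted by $\underline h$. For
the point mass at the minus configuration,
$h(\delta_-|\nu)=-\lim_n|\la_n|^{-1}\log\nu(-_{\la_n})$. The entropy
density of $\mu\in\minv$ is $\ent(\mu)$.

Following \cite{FLR}, we say that $\nu\in\minv$ satisfies the
\emph{specification-independent variational principle} if these limits
exist for all $\mu\in\minv$ and all local $f$, and
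\begin{equation}\label{e.dual}
P(f|\nu)=\sup_{\mu\in\minv}[\mu(f)-h(\mu|\nu)],\qquad
h(\mu|\nu)=\sup_{f\ {\rm local}}[\mu(f)-P(f|\nu)].
\end{equation}
The \emph{variational principle for $\nu$ and $\gamma$} is the statement
\begin{equation}\label{e.vp}
h(\mu|\nu)=0\iff\mu\in\gee(\gamma)\qquad(\mu\in\minv).
\end{equation}
The criterion of \cite[Section 3]{FLR} reads as follows. If
$\nu\in\ginv(\gamma)$, $\mu\in\minv$ and $h(\mu|\nu)=0$, then
$\mu\in\gee(\gamma)$ if and only if
\begin{equation}\label{e.flr}
\int\frac{d\mu_{\la_n\setminus\la}}{d\nu_{\la_n\setminus\la}}(\omega)\,
\bigl[\gamma_\la f(\omega_{\la_n}+)-\gamma_\la f(\omega)\bigr]\,\nu(d\omega)
\longrightarrow0
\end{equation}
for all finite $\la$ and local $f$.

\subsection{Monotone specifications}

For monotone specifications right continuity is only a normalization. By
\cite{FP}, the limits $\lim_S\gamma_\la f(\omega_S+)$ always define a
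right-continuous monotone specification, called $\gamma^{(+)}$ in
\cite{FLR}, with the same kernels at the plus boundary condition. We
need the following standard facts.

\begin{lemma}\label{l.plus}
Let $\gamma$ be monotone.
\begin{itemize}
\item[(a)] As $V\uparrow\zed$, $\gamma_V(\cdot|+)$ decreases
stochastically to a measure $\mu^+\in\ginv(\gamma)$, the {\bf plus
measure}, which dominates every element of $\gee(\gamma)$.
\item[(b)] If $D$ is finite and $\mu^+(\omega_D)>0$, then
$\mu^+(\cdot|\omega_D)=\lim_V\gamma_{V\setminus D}(\cdot|\omega_D+)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be local and increasing. The bound
$\gamma_Vf\le\gamma_Vf(+)$ gives the monotone convergence, hence the
invariance, and the domination. The increasing local functions
$g_S(\omega)=\gamma_\la f(\omega_S+)$ decrease to $\gamma_\la f$, so
\[
\mu^+(\gamma_\la f)=\inf_S\inf_V\gamma_V(g_S|+)
=\inf_V\gamma_V(\gamma_\la f|+)=\mu^+(f).
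\]
For (b), note that $\gamma_V(\cdot|+)$ conditioned on $\omega_D$ is
$\gamma_{V\setminus D}(\cdot|\omega_D+)$.
\end{proof}

Let $\gamma$ be monotone and non-null. We call a probability $p$ on
$\Omega_V$, $V$ finite, \emph{regular} if its one-site conditional
probabilities are at least $c$ and $p(\cdot|\omega_A)$ is stochastically
increasing in $\omega_A$ for every $A\subset V$. The measures
$\gamma_V(\cdot|\omega)$ are regular, and by (b) so are the marginals of
$\mu^+$. Conditioning on some spins preserves regularity. If $p$ is
regular and $A,B$ are disjoint, then
\begin{equation}\label{e.ratio}
\frac{p(\sigma_A|+_B)}{p(\sigma_A)}=\frac{p(+_B|\sigma_A)}{p(+_B)}
\quad\text{is increasing in }\sigma_A,
\end{equation}
and
\begin{equation}\label{e.fkg}
p(+_{A\cup B})\ge p(+_A)\,p(+_B),\qquad
p(-_{A\cup B})\ge p(-_A)\,p(-_B).
\end{equation}

We also use \emph{Holley's criterion}. Let $p,q$ be probabilities on
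$\Omega_V$ with $q>0$. Suppose that
$p(\sigma_y\in E|\sigma_{V\setminus y})\le
q(\sigma'_y\in E|\sigma'_{V\setminus y})$ for all $y\in V$, all up-sets
$E\subset\Omega_0$, and all $\sigma\le\sigma'$ with $p(\sigma)>0$. Then
there is an ordered coupling of $p$ and $q$, so $p\preceq q$. The proof
in \cite[Theorem 4.8]{GHM} couples two heat-bath chains. It applies to
partially ordered spins upon using Strassen's theorem at each update.

\section{Results}

Our first result removes the condition (\ref{e.flr}). Non-nullness is
not needed.

\begin{theorem}\label{t.main}
Let $\gamma$ be monotone. If $\mu\in\minv$ and
$\underline h(\mu|\mu^+)=0$, then $\mu\in\gee(\gamma)$.
\end{theorem}

Thus for $\nu=\mu^+$ the condition (\ref{e.flr}) follows from
$h(\mu|\nu)=0$. Neither the support hypotheses of \cite{FLR,KLR,EV} nor
the continuity rates of \cite{FLR} are required. Next we turn to the
existence of the thermodynamic functions.

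\begin{theorem}\label{t.ldp}
Let $\gamma$ be monotone and non-null. There is a continuous function
$\varphi$ on $\Omega$ such that
\begin{equation}\label{e.weak}
\sup_\omega\bigl|\log\mu^+(\omega_{\la_n})-S_n\varphi(\omega)\bigr|
=o(|\la_n|).
\end{equation}
For every $\mu\in\minv$ the density $h(\mu|\mu^+)$ exists and equals
$-\ent(\mu)-\mu(\varphi)$. The measure $\mu^+$ satisfies the
specification-independent variational principle. Under $\mu^+$, the
periodic empirical fields on $\la_n$ satisfy a large-deviation principle
with speed $|\la_n|$ and rate function $h(\cdot|\mu^+)$.
\end{theorem}

The zeros of this rate function can be described completely.

\begin{theorem}\label{t.zero}
Let $\gamma$ be monotone and non-null. For every $\mu\in\minv$,
\begin{equation}\label{e.zero}
h(\mu|\mu^+)=0\iff
\mu\in\gee(\gamma)\ \text{ and }\ h(\delta_-|\mu)=h(\delta_-|\mu^+).
\end{equation}
Moreover, for every $\mu\in\gee(\gamma)$ and every finite $\la$,
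\begin{equation}\label{e.quant}
H_\la(\mu|\mu^+)\le H_\la\bigl(\mu\,|\,\gamma_\la(\cdot|+)\bigr)
\le(1+4c^{-5})\log\frac{\mu(-_\la)}{\gamma_\la(-_\la|+)}.
\end{equation}
\end{theorem}

The right side of (\ref{e.zero}) includes the existence of
$h(\delta_-|\mu)$. A comparison of the probabilities of constant cubes
also appears in \cite[Theorems 3.3 and 3.4]{KLR}, under an almost sure
continuity hypothesis.

\begin{corollary}\label{c.proj}
Let $\gamma$ be monotone and non-null.
\begin{itemize}
\item[(a)] Suppose that $\lambda\in\minv$ satisfies $h(\lambda|\mu^+)=0$
and is dominated by every element of $\ginv(\gamma)$. Then (\ref{e.vp})
holds for $\mu^+$ and $\gamma$.
\item[(b)] Let $L\cong\mathbb Z^{d'}$ be a non-trivial subgroup of
$\zed$. The three theorems above apply to the projection of $\mu^+$ on
$\Omega_L$, with the specification constructed in \cite{FP}.
\end{itemize}
\end{corollary}

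In (a) one can take for $\lambda$ the minus measure $\mu^-$ of
\cite{FLR}. There, the hypothesis $h(\mu^-|\mu^+)=0$ was used to show
that $\mu^-$ is consistent with $\gamma^{(+)}$. We see that in the
non-null case it gives the whole of (\ref{e.vp}). Part (b) covers
decimations and projections of any codimension of the plus phase of any
FKG Gibbs specification, of any range and at any temperature. For the
projection of the planar Ising model on a line, see \cite{MRM,ES} for
earlier results at low temperature.

Monotonicity can be relaxed to a condition on distant spins only.

\begin{definition}
The specification $\gamma$ is {\bf one-sidedly quasilocal} if $w_k\to0$,
where
\[
w_k=\sup\bigl\{\gamma_0(E|\omega)-\gamma_0(E|\omega'):\
E\subset\Omega_0\text{ up-set},\ \omega\le\omega',\
\omega_{\la_k}=\omega'_{\la_k}\bigr\}.
\]
\end{definition}

There is no absolute value in $w_k$. All quasilocal and all monotone
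specifications have this property. For non-null specifications with two
spin values, it is preserved when an arbitrary translation-invariant,
absolutely summable interaction is added, because this adds a continuous
function to the one-site log-odds.

\begin{theorem}\label{t.one}
Let $\gamma$ be non-null and one-sidedly quasilocal.
\begin{itemize}
\item[(a)] If $\mu\in\minv$ and
\begin{equation}\label{e.fv}
\liminf_n|\la_n|^{-1}H_{\la_n}\bigl(\mu\,|\,\gamma_{\la_n}(\cdot|+)\bigr)=0,
\end{equation}
then $\mu\in\gee(\gamma)$.
\item[(b)] If $|\Omega_0|=2$, there is a continuous $\psi$ such that the
solutions $\mu\in\minv$ of (\ref{e.fv}) are exactly the maximizers of
$\ent(\mu)+\mu(\psi)$. In particular, solutions exist.
\end{itemize}
\end{theorem}

By (a), ``ZRE $\Rightarrow$ CSS'' holds for every reference measure
$\nu$ satisfying
$\nu(\sigma_{\la_n})\le e^{o(|\la_n|)}\gamma_{\la_n}(\sigma_{\la_n}|+)$
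uniformly in $\sigma$. This leads to the following.

\begin{corollary}\label{c.other}
Let $\gamma$ be monotone and non-null, and let $|\Omega_0|=2$. If
$\mu,\nu\in\minv$ satisfy $h(\nu|\mu^+)=0$ and
$\underline h(\mu|\nu)=0$, then $\mu\in\gee(\gamma)$ and
$h(\mu|\mu^+)=0$.
\end{corollary}

We do not know whether the restriction to two spin values is needed in
Theorem \ref{t.one}(b) and Corollary \ref{c.other}. One might finally
hope that (\ref{e.vp}) holds for every monotone non-null $\gamma$ and
every $\nu\in\ginv(\gamma)$. This is false in both directions.

\begin{proposition}\label{p.ex}
There are a translation-invariant, right-continuous, monotone, non-null
specification $\gamma$ on $\{-,+\}^{\mathbb Z^2}$ and ergodic measures
$\nu^-,\nu^+$ such that
\[
\nu^-\in\ginv(\gamma),\qquad h(\nu^+|\nu^-)=0,\qquad
\nu^+\notin\gee(\gamma),\qquad h(\nu^-|\mu^+)>0.
\]
\end{proposition}

So (\ref{e.flr}) is not automatic for an arbitrary reference measure,
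and the last condition in (\ref{e.zero}) is not redundant.

\section{Proofs}

\subsection{Proof of Theorem \ref{t.main}}

Let $B,D$ be disjoint finite sets with $H_{B\cup D}(\mu|\nu)<\infty$, and
let $f$ be $\F_{B\cup D}$-measurable with values in $[0,1]$. The chain
rule and the inequalities of Pinsker and Jensen give
\begin{equation}\label{e.pinsker}
\Bigl|\mu(f)-\int\nu(f|\omega_D)\,\mu(d\omega)\Bigr|
\le\bigl[H_{B\cup D}(\mu|\nu)-H_D(\mu|\nu)\bigr]^{1/2}.
\end{equation}
The next lemma is the classical first step of \cite[Theorem 15.37]{HOG}.

\begin{lemma}\label{l.ent}
Suppose that $\liminf_nH_{\la_n}(\mu|\nu_n)/|\la_n|=0$. Let
$\la\subset\la_k$ and $\eps>0$. There are $n$, $x$ and $D$, with
$H_{\la_n}(\mu|\nu_n)<\infty$, $x+\la_k\subset\la_n$ and
$x+(\la_k\setminus\la)\subset D\subset\la_n\setminus(x+\la)$, such that
\[
\Bigl|\mu(f)-\int\nu_n(f|\omega_D)\,\mu(d\omega)\Bigr|\le\eps
\]
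for all $\F_{x+\la_k}$-measurable $f$ with values in $[0,1]$.
\end{lemma}

\begin{proof}
Place $N\sim|\la_n|/|\la_k|$ disjoint translates of $\la_k$ in $\la_n$.
Reveal them one after another, leaving the translate of $\la$ for last
in each. The increments of relative entropy are non-negative, and their
sum is at most $H_{\la_n}(\mu|\nu_n)$. So for some translate of $\la$
the increment is at most $H_{\la_n}(\mu|\nu_n)/N$. Apply
(\ref{e.pinsker}).
\end{proof}

Fix a finite $\la$. Since $\mu$ and $\mu^+$ are translation invariant,
the lemma gives finite sets $D_k$, with
$\la_k\setminus\la\subset D_k\subset\la^c$, such that
\begin{equation}\label{e.approx}
\mu(f)=\lim_k\int\mu^+(f|\omega_{D_k})\,\mu(d\omega)
=\lim_k\int\mu^+(\gamma_\la f|\omega_{D_k})\,\mu(d\omega)
\end{equation}
for all local $f$. The hypothesis also implies that every cylinder
charged by $\mu$ is charged by $\mu^+$. From now on $f$ is local and
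increasing.

\paragraph{Step 1: half of the DLR equations.}
Let $g\ge0$ be local and $\F_{\la^c}$-measurable. By (\ref{e.approx})
applied to $gf$, monotonicity and right continuity,
\[
\mu(gf)\le\lim_k\int g(\omega)\,\gamma_\la f(\omega_{D_k}+)\,\mu(d\omega)
=\mu(g\,\gamma_\la f).
\]
Hence, for every finite $\la$,
\begin{equation}\label{e.sub}
\mu(f|\F_{\la^c})\le\gamma_\la f\qquad\mu\text{-a.s.}
\end{equation}

\paragraph{Step 2: domination of conditional measures.}
Let $D\subset V$ be finite and $\mu(\omega_D)>0$. By (\ref{e.sub}) for
the volume $V\setminus D$,
\[
\mu(f|\omega_D)\le\mu(\gamma_{V\setminus D}f|\omega_D)
\le\gamma_{V\setminus D}f(\omega_D+).
\]
Lemma \ref{l.plus}(b) now gives
$\mu(\cdot|\omega_D)\preceq\mu^+(\cdot|\omega_D)$.

\paragraph{Step 3: the other half.}
The function $\gamma_\la f$ is a decreasing limit of increasing local
functions, so Step 2 applies to it. Then (\ref{e.approx}) gives
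\[
\mu(f)\ge\lim_k\int\mu(\gamma_\la f|\omega_{D_k})\,\mu(d\omega)
=\mu(\gamma_\la f).
\]
Together with (\ref{e.sub}), this shows that $\mu\gamma_\la=\mu$. \qed

\subsection{Proof of Theorem \ref{t.ldp}}

We call a cube $V$ \emph{$k$-tiled} if it is a disjoint union of
translates $B_1,\dots,B_N$ of $\la_k$. The subscript $<i$ refers to
$B_1\cup\dots\cup B_{i-1}$. We begin with the constant configurations.

\begin{lemma}\label{l.rates}
The limits $a_\pm=h(\delta_\pm|\mu^+)$ exist, and
$\mu^+(\pm_Q)\le e^{-a_\pm|Q|}$ for all cubes $Q$. Furthermore,
$-|\la_n|^{-1}\log\gamma_{\la_n}(-_{\la_n}|+)\to a_-$.
\end{lemma}

\begin{proof}
The first statement follows from (\ref{e.fkg}) by subadditivity. For the
second, $\gamma_{\la_n}(-_{\la_n}|+)\le\mu^+(-_{\la_n})$ gives one
inequality. For the other, fix $k<m$. Cover all but $o(|\la_n|)$ sites
of $\la_n$ by disjoint cubes $x+\la_k$ with $x+\la_m\subset\la_n$. By
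Lemma \ref{l.plus}(a), each of these cubes is entirely minus with
$\gamma_{\la_n}(\cdot|+)$-probability at least
$\gamma_{\la_m}(-_{\la_k}|+)$. By (\ref{e.fkg}) and non-nullness,
\[
\liminf_n|\la_n|^{-1}\log\gamma_{\la_n}(-_{\la_n}|+)
\ge|\la_k|^{-1}\log\gamma_{\la_m}(-_{\la_k}|+).
\]
Let $m\to\infty$ and then $k\to\infty$.
\end{proof}

The next lemma bounds the effect of a boundary condition on all
configurations by its effect on the two constant ones. We write $\osc$
for maximum minus minimum. For positive probability vectors $p,q$ one has
$\max|\log(p/q)|\le\osc\log(p/q)$.

\begin{lemma}\label{l.comp}
Let $p$ be regular on $\Omega_{A\cup W}$, where $W=\{y_1,\dots,y_m\}$ is
disjoint from $A$. Put $R(\xi)=\log[p(+_A|\xi)/p(-_A|\xi)]$, an
increasing function on $\Omega_W$. Let $\xi$ be a random element of
$\Omega_W$ such that, given its earlier coordinates, each $\xi_{y_j}$
equals $-$ with probability at least $t>0$. Then
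\[
\E\osc_{\sigma\in\Omega_A}\log\frac{p(\sigma|\xi)}{p(\sigma|+_W)}
\le\frac4{ct}\,\E\bigl[R(+_W)-R(\xi)\bigr].
\]
If instead each $\xi_{y_j}$ equals $+$ with conditional probability at
least $t$, then
\[
\E\osc_{\sigma\in\Omega_A}\log\frac{p(\sigma|\xi)}{p(\sigma|-_W)}
\le\frac4{ct}\,\E\bigl[R(\xi)-R(-_W)\bigr].
\]
\end{lemma}

\begin{proof}
First let $W=\{y\}$. Put $J=R(+)-R(-)$, and let $q_\sigma$ be the law of
the spin at $y$ given $\sigma\in\Omega_A$. The ratio $q_+(s)/q_-(s)$ is
proportional to $e^{R(s)}$, so it is at most $e^J$. Hence
$q_+(E)-q_-(E)\le1-e^{-J}\le J$ for all $E\subset\Omega_0$. For an
up-set $E$ we have $q_-(E)\le q_\sigma(E)\le q_+(E)$. Each singleton is
the difference of two nested up-sets, so
$\osc_\sigma q_\sigma(s)\le2J$. As $q_\sigma(s)\ge c$, we get
\begin{equation}\label{e.onesite}
\osc_\sigma\log\frac{p(\sigma|s)}{p(\sigma|+)}
=\osc_\sigma\log\frac{q_\sigma(s)}{q_\sigma(+)}\le\frac{4J}c
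\qquad(s\in\Omega_0).
\end{equation}

In general, let $\xi^j$ equal $\xi$ on $y_1,\dots,y_j$ and $+$ on the
rest of $W$. Let $J_j$ be the decrease of $R$ when the spin of
$\xi^{j-1}$ at $y_j$ is changed to $-$. It depends only on $\xi^{j-1}$.
Apply (\ref{e.onesite}) to $p$ conditioned on $\xi^{j-1}$ in
$W\setminus\{y_j\}$. This gives
$\osc_\sigma\log[p(\sigma|\xi^j)/p(\sigma|\xi^{j-1})]\le4J_j/c$. On the
other hand, $\E[R(\xi^{j-1})-R(\xi^j)]\ge t\,\E J_j$. Summing over $j$
proves the first claim. The second follows by reversing the order of
$\Omega_0$.
\end{proof}

\begin{lemma}\label{l.fact}
There are numbers $\delta_k\to0$ such that, for every $k$-tiled cube $V$
and every $\omega$,
\[
\Bigl|\log\mu^+(\omega_V)-\sum_{i=1}^N\log\mu^+(\omega_{B_i})\Bigr|
\le\delta_k|V|.
\]
\end{lemma}

\begin{proof}
Write $\nu=\mu^+$, and let $G(\omega)$ be the difference to be bounded.
By Lemma \ref{l.rates} there are $\eps=\eps_k\ge0$, tending to zero,
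with
\[
\nu(+_{\la_k})\ge e^{-(a_++\eps)|\la_k|},\qquad
\gamma_{\la_k}(-_{\la_k}|+)\ge e^{-(a_-+\eps)|\la_k|}.
\]
By consistency and monotonicity,
\begin{equation}\label{e.minus}
\nu(-_{B_i}|\eta_D)\ge e^{-(a_-+\eps)|\la_k|}
\quad\text{for all $\eta$ and all finite $D\subset B_i^c$}.
\end{equation}

Fix $t\in(0,1)$. Let $I\subset\{1,\dots,N\}$ contain each index
independently with probability $t$. We define random configurations
$\zeta\le\xi$ on $V$. Both equal $+$ on the tiles $B_i$ with $i\in I$. At
each remaining site $x$ we put $\zeta_x=-$ and, independently,
$\xi_x=-$ with probability $t$ and $\xi_x=\omega_x$ otherwise. On
average $\xi$ and $\omega$ differ at no more than $2t|V|$ sites, so
\begin{equation}\label{e.lip}
|G(\omega)|\le\E|G(\xi)|+4\kappa t|V|.
\end{equation}

Put
\[
R_i(\eta)=\log\frac{\nu(+_{B_i}|\eta_{<i})}{\nu(-_{B_i}|\eta_{<i})},
\qquad R_0=\log\frac{\nu(+_{\la_k})}{\nu(-_{\la_k})},
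\qquad\Delta=a_--a_+.
\]
Since $\sum_i\log\nu(+_{B_i}|+_{<i})=\log\nu(+_V)\le-a_+|V|$, Lemma
\ref{l.rates} and (\ref{e.minus}) give
\begin{equation}\label{e.R1}
\sum_{i=1}^NR_i(+)\le(\Delta+\eps)|V|,\qquad NR_0\ge(\Delta-\eps)|V|.
\end{equation}
We claim that also
\begin{equation}\label{e.R2}
\E\sum_{i=1}^NR_i(\zeta)\ge(\Delta-\eps/t)|V|.
\end{equation}
Let $\Sigma_\pm=\E\sum_i\log\nu(\pm_{B_i}|\zeta_{<i})$. By monotonicity,
$\Sigma_-\le\log\nu(-_V)\le-a_-|V|$. The event $\{i\in I\}$ is
independent of $\zeta_{<i}$, so
\[
t\Sigma_++(1-t)\Sigma_-=\E\log\nu(\zeta_V)
\ge-\bigl[ta_++(1-t)a_-+\eps\bigr]|V|.
\]
For the last inequality, reveal the plus tiles first, using
(\ref{e.fkg}), and then the minus tiles, using (\ref{e.minus}).
Subtracting $\Sigma_-$ gives
$t(\Sigma_+-\Sigma_-)\ge(t\Delta-\eps)|V|$, which is (\ref{e.R2}).

Now write
\[
G(\xi)=\sum_i\log\frac{\nu(\xi_{B_i}|\xi_{<i})}{\nu(\xi_{B_i}|+_{<i})}
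+\sum_i\log\frac{\nu(\xi_{B_i}|+_{<i})}{\nu(\xi_{B_i})}.
\]
By (\ref{e.ratio}), the $i$th term of the second sum has oscillation
$R_i(+)-R_0$. By (\ref{e.R1}), that sum is at most $2\eps|V|$ in
absolute value.

For the $i$th term of the first sum, condition on $I$ and apply Lemma
\ref{l.comp}. We take $A=B_i$, let $W$ be the union of the earlier tiles
with index outside $I$, and let $p$ be the marginal of $\nu$ conditioned
to be $+$ on the other earlier tiles. The expected absolute value of the
term is at most
\[
\frac4{ct}\,\E[R_i(+)-R_i(\xi)]\le\frac4{ct}\,\E[R_i(+)-R_i(\zeta)].
\]
By (\ref{e.R1}) and (\ref{e.R2}), these bounds add up to at most
$8\eps|V|/(ct^2)$. With (\ref{e.lip}),
\[
|G(\omega)|\le\Bigl(4\kappa t+2\eps_k+\frac{8\eps_k}{ct^2}\Bigr)|V|.
\]
Take for $\delta_k$ the infimum of the bracket over $t\in(0,1)$.
\end{proof}

The passage to a single continuous function is due to Cuneo \cite{C};
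see \cite{BI} for group actions. We include the short argument.

\begin{lemma}\label{l.cuneo}
Let $F_Q:\Omega_Q\to\mathbb R$ be a translation-covariant family indexed
by cubes, with $|F_Q-F_{Q'}|\le\kappa|Q\setminus Q'|$ for $Q'\subset Q$.
Suppose that
$\delta_k:=\limsup_V|V|^{-1}\|F_V-\sum_iF_{B_i}\|_\infty\to0$, where $V$
runs over growing $k$-tiled cubes. Then
$\|F_{\la_n}-S_n\varphi\|_\infty=o(|\la_n|)$ for some continuous
$\varphi$.
\end{lemma}

\begin{proof}
Put $f_k=F_{\la_k}/|\la_k|$. Averaging over the $|\la_k|$ positions of
the grid of tiles gives
$\limsup_n\|F_{\la_n}-S_nf_k\|_\infty/|\la_n|\le\delta_k$. Choose $k_j$
with $\delta_{k_j}\le2^{-j}$. For $n_j$ large, the local function
$g_j=S_{n_j}(f_{k_{j+1}}-f_{k_j})/|\la_{n_j}|$ has norm at most
$2^{1-j}$. Also $S_ng_j=S_n(f_{k_{j+1}}-f_{k_j})+o(|\la_n|)$ uniformly.
Thus $\varphi=f_{k_1}+\sum_{j\ge1}g_j$ is continuous, and
$\limsup_n\|F_{\la_n}-S_n\varphi\|_\infty/|\la_n|\le5\cdot2^{-j}$ for
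every $j$.
\end{proof}

Lemmas \ref{l.fact} and \ref{l.cuneo} prove (\ref{e.weak}). Integrating
against $\mu$ gives the formula for $h(\mu|\mu^+)$. For continuous $g$
let
\[
\Pi(g)=\lim_n|\la_n|^{-1}\log\sum_{\sigma\in\Omega_{\la_n}}e^{S_ng(\sigma+)}.
\]
The classical variational principle \cite[Chapter 3]{R} states that
\begin{equation}\label{e.ruelle}
\Pi(g)=\max_{\mu\in\minv}[\ent(\mu)+\mu(g)],\qquad
\ent(\mu)=\inf_g[\Pi(g)-\mu(g)].
\end{equation}
By (\ref{e.weak}), $P(f|\mu^+)=\Pi(f+\varphi)$. Since local functions
are dense, (\ref{e.dual}) follows.

Finally, under the uniform product measure the periodic empirical fields
$\mathcal R_n$ satisfy the large-deviation principle with rate
$\log|\Omega_0|-\ent$ \cite[Section 15.5]{HOG}. By (\ref{e.weak}), the
density of $\mu^+$ on $\la_n$ with respect to that measure is
$\exp\{|\la_n|(\mathcal R_n(\varphi)+\log|\Omega_0|+o(1))\}$, uniformly.
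Varadhan's lemma completes the proof. \qed

\subsection{Proof of Theorem \ref{t.zero}}\label{s.zero}

\paragraph{First inequality in (\ref{e.quant}).}
Let $g(\sigma)=\log[\gamma_\la(\sigma|+)/\mu^+(\sigma)]$ on
$\Omega_\la$. Apply (\ref{e.ratio}) to $\gamma_V(\cdot|+)$ with $A=\la$
and $B=V\setminus\la$, and let $V\uparrow\zed$. This shows that $g$ is
increasing. The first entropy minus the second equals $\mu(g)$, and
$\mu(g)\le\mu^+(g)\le0$.

\paragraph{Second inequality in (\ref{e.quant}).}
Enumerate $\la^c$ as $y_1,y_2,\dots$ For $\eta\in\Omega$, let $\eta^j$
equal $\eta$ on $y_1,\dots,y_j$ and $+$ elsewhere. The measures
$p_j=\gamma_\la(\cdot|\eta^j)$ on $\Omega_\la$ decrease stochastically.
By right continuity they converge to $p_\infty=\gamma_\la(\cdot|\eta)$.
Put
\[
\ell_j=\log\frac{p_j(-_\la)}{p_{j-1}(-_\la)}\ge0,
\]
and let $\ell_j^*$ be the value of $\ell_j$ when $\eta_{y_j}$ is replaced
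by $-$. As $\ell_j^*$ depends only on $\eta^{j-1}$, non-nullness gives
$\mu(\ell_j)\ge c\,\mu(\ell_j^*)$.

Fix $\eta$ and $j$. Write $y=y_j$ and
$p=\gamma_{\la\cup\{y\}}(\cdot|\eta^{j-1})$, so that
$p_{j-1}=p(\cdot|+_y)$ and $p_j=p(\cdot|\eta_y)$. The function
\[
u(\sigma)=\log\frac{p(+_y|\sigma)}{p(-_y|\sigma)}
-\log\frac{p(+_y|-_\la)}{p(-_y|-_\la)}
\]
is increasing on $\Omega_\la$, and $0\le u\le2\kappa$. By Bayes' formula,
\[
\log\frac{p_j(\sigma)}{p_{j-1}(\sigma)}
\le\ell_j+\osc_{s\in\Omega_0}\log\frac{p(s|\sigma)}{p(s|-_\la)},
\qquad p_{j-1}(e^{-u})=e^{-\ell_j^*}.
\]
Apply the second part of Lemma \ref{l.comp} with $A=\{y\}$, $W=\la$,
$t=c$ and $\xi$ distributed according to $p_\infty$. The
$p_\infty$-mean of the oscillation is at most
$4c^{-2}p_\infty(u)\le4c^{-2}p_{j-1}(u)$. Since
$c^2u\le ue^{-u}\le1-e^{-u}$, we have
$c^2p_{j-1}(u)\le1-e^{-\ell_j^*}\le\ell_j^*$. Hence
\[
p_\infty\bigl(\log(p_j/p_{j-1})\bigr)\le\ell_j+4c^{-4}\ell_j^*.
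\]
Sum over $j$ and integrate over $\eta$. The marginal of $\mu$ on $\la$
is the mixture of the measures $p_\infty$. By convexity of relative
entropy,
\[
H_\la(\mu|p_0)\le\int H_\la(p_\infty|p_0)\,\mu(d\eta)
\le(1+4c^{-5})\int\log
\frac{\gamma_\la(-_\la|\eta)}{\gamma_\la(-_\la|+)}\,\mu(d\eta).
\]
Jensen's inequality gives (\ref{e.quant}). Together with Lemma
\ref{l.rates}, this proves the implication to the left in
(\ref{e.zero}).

\paragraph{The implication to the right.}
Let $h(\mu|\mu^+)=0$. By Theorem \ref{t.main}, $\mu\in\gee(\gamma)$, so
$\mu(-_{\la_k})\ge\mu^+(-_{\la_k})$. It remains to show that
$\mu(-_{\la_k})\le e^{-a_-|\la_k|}$.

Let $V=\la_n$ be $k$-tiled. Let $h_i$ be the increment of relative
entropy when $B_i$ is added to the earlier tiles, and put
$q_i=\mu^+(-_{B_i}|-_{<i})\ge c^{|\la_k|}$. By (\ref{e.pinsker}) and
monotonicity,
\[
\mu(-_{\la_k})\le\int\mu^+(-_{B_i}|\omega_{<i})\,\mu(d\omega)+\sqrt{h_i}
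\le q_i+\sqrt{h_i}.
\]
Take logarithms and average over $i$. Since
$\prod_iq_i=\mu^+(-_V)\le e^{-a_-|V|}$,
\[
\log\mu(-_{\la_k})\le-a_-|\la_k|+c^{-|\la_k|}\sqrt{H_V(\mu|\mu^+)/N}.
\]
The last term vanishes as $n\to\infty$ with $k$ fixed. \qed

\subsection{Proof of Corollary \ref{c.proj}}

\paragraph{Part (a).}
For $\mu\in\ginv(\gamma)$ we have
$\mu^+(-_\la)\le\mu(-_\la)\le\lambda(-_\la)$. Apply (\ref{e.zero}) first
to $\lambda$ and then to $\mu$. The converse is Theorem \ref{t.main}.

\paragraph{Part (b).}
We recall the construction of \cite{FP}. For finite $\la\subset L$,
finite $K\subset L^c$ and $\omega\in\Omega_L$, let
$\Gamma^K_\la(\cdot|\omega)$ be the projection on $\Omega_L$ of
$\gamma_{\la\cup K}(\cdot|\omega+)$. For each $K$ this is a monotone,
right-continuous specification with one-site probabilities at least $c$.
On increasing local functions it decreases with $K$. The limit $\Gamma$
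is therefore a monotone non-null specification, invariant under $L$. It
is right continuous because the two decreasing limits commute. For
increasing local $f$ on $\Omega_L$,
$\inf_\la\Gamma_\la(f|+)=\inf_{\la,K}\gamma_{\la\cup K}(f|+)=\mu^+(f)$.
So the plus measure of $\Gamma$ is the projection of $\mu^+$. \qed

\subsection{Proof of Theorem \ref{t.one}}

\paragraph{Part (a).}
Put $\nu_n=\gamma_{\la_n}(\cdot|+)$ and $H_n=H_{\la_n}(\mu|\nu_n)$. Let
$E$ denote any up-set other than $\emptyset$ and $\Omega_0$. Use Lemma
\ref{l.ent} with $\la=\{0\}$. For the sets $D$ it provides,
\[
\nu_n(\sigma_x\in E|\omega_D)\le\gamma_x(E|\omega_{x+\la_k}+)+w_k.
\]
Integrate over a cylinder on $x+(\la_k\setminus\{0\})$, translate, and
let $\eps\to0$. We obtain
$\mu(\sigma_0\in E|\omega_{\la_k\setminus\{0\}})
\le\gamma_0(E|\omega_{\la_k}+)+w_k$ almost surely. By martingale
convergence and right continuity, for all $y$,
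\begin{equation}\label{e.sub1}
\mu(\sigma_y\in E|\F_{\{y\}^c})\le\gamma_y(E|\cdot)\qquad\mu\text{-a.s.}
\end{equation}

For the reverse inequality we resample only a sparse set of sites, on
which we add a small field. Fix $k$ so large that
$\alpha=2w_k/c^2\le1$. Let $S$ be the set of centres of
$N\sim|\la_n|/|\la_k|$ disjoint translates of $\la_k$ in $\la_n$. On
$\Omega_{\la_n}$ define the probability
\[
\tilde\nu(\sigma)\ \propto\ \nu_n(\sigma)\,(1+\alpha)^{\#\{y\in S:\ \sigma_y=+\}}.
\]
Its one-site conditional law at $y\in S$ is $(1-r)\gamma_y+r\delta_+$,
where $r=\alpha\gamma_y(+|\cdot)/(1+\alpha\gamma_y(+|\cdot))\ge\alpha c/2$.
So the conditional probability of $E$ exceeds $\gamma_y(E|\cdot)$ by at
least $rc\ge w_k$. Also $H_{\la_n}(\mu|\tilde\nu)\le H_n+\alpha N$.

Reveal $\la_n\setminus S$ first, and then the sites of $S$ one at a
time. At some $x\in S$ the increment of relative entropy is at most
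$\alpha+H_n/N$. Let $D$ be the set revealed before $x$, and
$U=\la_n\setminus D\subset S$. For $y\in U$, the cube $y+\la_k$ lies in
$\la_n$ and meets $U$ only at $y$. Hence, for $\sigma\le\sigma'$ in
$\Omega_U$,
\begin{equation}\label{e.holley}
\gamma_y(E|\sigma\,\omega_{U^c})\le\gamma_y(E|\sigma'\omega_D+)+w_k
\le\tilde\nu(\sigma'_y\in E|\sigma'_{U\setminus y}\,\omega_D).
\end{equation}
By (\ref{e.sub1}) and (\ref{e.holley}), Holley's criterion applies for
$\mu$-almost every $\omega$. It gives a coupling $\sigma\le\sigma'$ of
$\mu(\cdot|\F_{U^c})(\omega)$ and $\tilde\nu(\cdot|\omega_D)$ on
$\Omega_U$. Integrate (\ref{e.holley}) at $y=x$ against this coupling and
over $\omega$, and use (\ref{e.pinsker}):
\[
\mu\bigl(\gamma_x(E|\cdot)\bigr)
\le\int\tilde\nu(\sigma_x\in E|\omega_D)\,\mu(d\omega)
\le\mu(\sigma_x\in E)+\sqrt{\alpha+H_n/N}.
\]
The two outer expressions do not depend on $x$. Let $n\to\infty$ along a
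subsequence realizing (\ref{e.fv}), and then $k\to\infty$. It follows
that (\ref{e.sub1}) is an equality almost surely. Thus $\mu\gamma_y=\mu$
for all $y$, and $\mu\in\gee(\gamma)$.

\paragraph{Part (b).}
For finite $M$ let $F(M)=\log[\gamma_M(-_M|+)/\gamma_M(+_M|+)]$, with
$F(\emptyset)=0$. By consistency, for $x\notin M$,
\[
F(M\cup\{x\})-F(M)=\log\frac{\gamma_x(-|-_M+)}{\gamma_x(+|-_M+)}
\in[-\kappa,\kappa].
\]
Add the sites of a cube $Q$ in lexicographic order. Right continuity at
the configuration that is minus exactly on the lexicographic past shows
that $F(Q)/|Q|$ converges as $Q$ grows.

For $M$ in a $k$-tiled cube $V$, put $G(M)=F(M)-\sum_iF(M\cap B_i)$.
Adding a site $x$ to $M$ lowers $G$ by at most $2\kappa$, and by at most
$w_m/c^2$ if $x+\la_m$ lies in one tile. Going from $\emptyset$ to $M$,
and from $M$ to $V$, we get
\[
-\delta|V|\le G(M)\le G(V)+\delta|V|,\qquad
\delta=\frac{w_m}{c^2}+2\kappa\Bigl(1-\frac{|\la_{k-m}|}{|\la_k|}\Bigr).
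\]
Take $m=\lfloor\sqrt k\rfloor$. Then both $\delta$ and
$\lim_VG(V)/|V|$ vanish as $k\to\infty$. So Lemma \ref{l.cuneo} applies
to $F_Q(\omega)=F(\{x\in Q:\omega_x=-\})$ and gives a continuous $\psi$.
Since $\gamma_{\la_n}(\cdot|+)$ is proportional to $e^{F_{\la_n}}$, the
sequence in (\ref{e.fv}) converges to $\Pi(\psi)-\ent(\mu)-\mu(\psi)$.
Now use (\ref{e.ruelle}). \qed

\subsection{Proof of Corollary \ref{c.other}}

With two spin values, each ratio $p_j/p_{j-1}$ in Section \ref{s.zero}
is either $1$ or proportional to $e^{-u}$. Hence
$\gamma_\la(\sigma|\eta)/\gamma_\la(\sigma|+)$ is decreasing in
$\sigma$. By Theorem \ref{t.zero} applied to $\nu$, and Lemma
\ref{l.rates},
\[
\frac{\nu(\sigma_{\la_n})}{\gamma_{\la_n}(\sigma_{\la_n}|+)}
\le\frac{\nu(-_{\la_n})}{\gamma_{\la_n}(-_{\la_n}|+)}=e^{o(|\la_n|)}.
\]
So $\mu$ satisfies (\ref{e.fv}), and $\mu\in\gee(\gamma)$ by Theorem
\ref{t.one}. The first inequality in (\ref{e.quant}) and Theorem
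\ref{t.ldp} give $h(\mu|\mu^+)=0$. \qed

\subsection{Proof of Proposition \ref{p.ex}}

Let $\nu^\pm$ be the pure phases of the planar Ising model below the
critical temperature, and let $\rho^-<\rho^+$ be their densities of plus
spins. They are ergodic, and $h(\nu^+|\nu^-)=0$. We add to the Ising
specification a bounded monotone field that vanishes in the minus phase
but not in the plus phase.

Choose $t_k>0$ with $t_0>\rho^-$ and $\sum_{k\ge0}t_k<\rho^+$. Given
integers $r_k$, to be fixed below, define local functions with values in
$[0,1]$ by $u_{0,x}=\mathbf 1_{\{\omega_x=+\}}$ and
\[
\bar u_{k,x}=|\la_{r_k}|^{-1}\sum_{z\in x+\la_{r_k}}u_{k,z},\qquad
u_{k+1,x}=\max(\bar u_{k,x}-t_k,\,0).
\]
Let $\nabla_yf$ be the value of $f$ with spin $+$ at $y$ minus its value
with spin $-$ at $y$. Each $u_{k,x}$ is increasing and has increasing
gradients $\nabla_yu_{k,x}$. Indeed, these two properties are preserved
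by averaging and by composition with a convex increasing function. So
\[
b_k=\sum_x\nabla_0u_{k,x}
\]
is local and increasing. Averaging preserves this sum and truncation
cannot increase it, so $1=b_0\ge b_1\ge\dots\ge0$. The limit
$b=\inf_kb_k$ is increasing. It is right continuous, since
$b(\omega)\le b(\omega_S+)\le b_k(\omega)$ for large $S$.

Let $\gamma^k$ be the Gibbs specification obtained by multiplying the
Ising weights by $\exp\sum_xu_{k,x}$. Its log-odds at the origin are
those of the Ising model plus $b_k$, so it is monotone by Holley's
criterion. Every ratio
$\gamma^k_\la(\sigma|\omega)/\gamma^k_\la(\sigma'|\omega)$ is a finite
product of one-site odds and their inverses. Hence $\gamma^k$ converges
pointwise to a specification $\gamma$, which is translation invariant,
monotone, non-null and right continuous. Its log-odds at the origin are
those of the Ising model plus $b$. An Ising Gibbs measure $\nu\in\minv$
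is therefore consistent with $\gamma$ if and only if $\nu(b)=0$.

We choose the $r_k$ inductively, keeping $\nu^-(u_{k,0})<t_k$. This
holds for $k=0$. Suppose it holds for $k$, and let $u_{k,0}$ depend only
on the spins in $\la_m$. By the ergodic theorem,
\[
\pi_k:=\nu^-\bigl(\bar u_{k,0}>t_k-|\la_{r_k}|^{-1}\bigr)\longrightarrow0
\qquad\text{as }r_k\to\infty.
\]
We have
$\nabla_0u_{k+1,x}\le\nabla_0\bar u_{k,x}\le b_k/|\la_{r_k}|\le|\la_{r_k}|^{-1}$.
Moreover, $\nabla_0u_{k+1,x}$ vanishes unless $x\in\la_{r_k+m}$ and
$\bar u_{k,x}>t_k-|\la_{r_k}|^{-1}$. Thus
\[
\nu^-(u_{k+1,0})\le\pi_k,\qquad
\nu^-(b_{k+1})\le\pi_k\,|\la_{r_k+m}|/|\la_{r_k}|.
\]
Take $r_k$ so large that the first bound is less than $t_{k+1}$ and the
second is less than $2^{-k}$. Then $\nu^-(b)=0$, so
$\nu^-\in\ginv(\gamma)$.

The function $u_{k,0}$ vanishes at the minus configuration and has
non-negative increasing gradients. Adding the plus spins one at a time
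gives $u_{k,0}\le\sum_y\nabla_yu_{k,0}$. By translation invariance and
the bound $u_{k+1,0}\ge\bar u_{k,0}-t_k$,
\[
\nu^+(b_k)\ge\nu^+(u_{k,0})\ge\rho^+-\sum_{j\ge0}t_j>0
\]
for all $k$. Hence $\nu^+(b)>0$ and $\nu^+\notin\gee(\gamma)$. Finally,
$h(\nu^-|\mu^+)$ exists by Theorem \ref{t.ldp}. If it were zero,
Corollary \ref{c.other} would give $\nu^+\in\gee(\gamma)$. So it is
positive. \qed

\end{document}
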